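\documentclass[12pt]{amsart}
\usepackage{amssymb}
\def\R{\mathbb R}
\def\P{\mathbb P}
\def\C{\mathbb C}
\def\E{\mathbb E}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}
\title[Hypersurfaces omitted by the Gauss map]
{The degree of a typical hypersurface omitted by the Gauss map of a complete minimal surface in $\R^m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a factor $\log\log m$, the largest degree of a typical hypersurface in $\P^{m-1}(\C)$ that can be omitted by the Gauss map of a complete nonflat minimal surface in $\R^m$. Above degree $Cm\log m$ there is a curvature estimate. Up to degree $cm\log m/\log\log m$ there are complete examples. In particular, no degree bound linear in $m$ holds for general hypersurfaces.
\end{abstract}
\maketitle

\section{Introduction}

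This paper is devoted to the theorem below. A \emph{random hypersurface} of degree $d$ in $\P^{m-1}(\C)$ means the zero set $Z$ of
\[ P(\xi)=\sum_{|I|=d}\Bigl(\frac{d!}{I!}\Bigr)^{1/2}c_I\,\xi^I, \]
where the $c_I$ are independent standard complex Gaussians. Probability is thus normalized Fubini--Study volume on the space of hypersurfaces.

\begin{theorem}[Main Theorem]
There are absolute constants $c,C>0$ such that the following holds for a random hypersurface $Z\subset\P^{m-1}(\C)$ of degree $d$, $m\ge3$.

{\rm (i)} Let $d\ge Cm\log m$. With probability at least $1-e^{-m}$, every minimal surface $M$ immersed in $\R^m$ whose generalized Gauss map omits $Z$ satisfies
\begin{equation}\label{main}
|K(p)|^{1/2}\,d_M(p)\le C\Bigl(\frac{m\log d}{d}\Bigr)^{1/2}.
\end{equation}
Here $K$ is the Gauss curvature and $d_M$ the intrinsic distance to the boundary. In particular, $M$ is a plane if it is complete.

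{\rm (ii)} Let $m\le d\le c\,m\log m/\log\log m$. With probability tending to $1$ as $m\to\infty$, uniformly in $d$, there is a complete nonflat conformal minimal immersion of the unit disc in $\R^m$ whose generalized Gauss map omits $Z$.
\end{theorem}

The model for part (i) is the following estimate for hyperplanes.

\begin{theorem}[Osserman--Ru \cite{OR1}]
Fix more than $m(m+1)/2$ hyperplanes in general position. Then $|K|^{1/2}d_M$ is uniformly bounded on the minimal surfaces in $\R^m$ whose Gauss maps omit them.
\end{theorem}

It contains the theorem of Fujimoto \cite{F1} and Ru \cite{R1} on complete surfaces; for the sharpness of the number $m(m+1)/2$, see \cite{K1}. Huynh \cite{H1} was able to replace the hyperplanes by one general hypersurface of very high degree. The corresponding curvature estimate is as follows.

\begin{theorem}[Chen--Huynh \cite{CH1}]
Let $m>40$, and fix a Zariski general hypersurface of degree $d\ge(m\log m)^m$. Then $|K|^{1/2}d_M$ is uniformly bounded on the minimal surfaces in $\R^m$ whose Gauss maps omit it.
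\end{theorem}

Huynh conjectured that the correct degree bound for complete surfaces is again $m(m+1)/2$. By Theorem 1.1, the transition for all but a small proportion of hypersurfaces occurs much earlier, at degree $m(\log m)^{1+o(1)}$. We do not prove that the exceptional set in (i) lies in a proper subvariety, so the conjecture is not settled in its Zariski form. Part (ii), on the other hand, applies to every usual notion of genericity, because it holds on a set of positive volume.

\begin{corollary}
For large $m$ and $m\le d\le cm\log m/\log\log m$, every set of full measure of hypersurfaces of degree $d$ contains one that is omitted by the Gauss map of a complete nonflat minimal surface. Hence neither Huynh's theorem nor Theorem 1.3 holds with a degree bound linear in $m$.
\end{corollary}

The analogies with entire and algebraic curves would both suggest a linear bound. Kobayashi's conjecture puts the hyperbolicity of the complement of a general hypersurface at degree $2m-1$; see \cite{KH1} for recent work in high dimension. For a very general $Z$, a curve of genus $\gamma$ and degree $e$ whose normalization has $k$ points over $Z$ satisfies $2\gamma-2+k\ge(d-2m+2)e$ \cite{PR1}. A complete surface with algebraic Weierstrass data needs $e\ge2\gamma-2+k$, so it cannot omit such a $Z$ once $d\ge2m$. The examples in (ii) must therefore be constructed transcendentally.

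The proof of (i) is short. It combines a test function of Pogorelov \cite{P1} with the sampling of a random polynomial at finitely many points of a holomorphic disc. Such sampling is used for Kobayashi hyperbolicity in work reported in \cite{KH1}. Most of the paper concerns (ii). There we solve the equation $P(f)=1$ by moving $f$ in the kernel of the linearized equation, so that the second order term does the work. This idea is related to the Hessian descent method of Montanari and Subag \cite{MS1} for finite systems of random equations.

\section{Auxiliary theorems and lemmas}

Throughout, $\Delta$ is the unit disc, $dA$ is Lebesgue measure, and $\hat\xi=\xi/|\xi|$. The letters $c,C$ and the symbols $\lesssim$, $\asymp$, $O(\cdot)$ refer to positive absolute constants. For a holomorphic map $g=[f]$ into projective space, put $g^\#=|f\wedge f'|/|f|^2$. We use two classical results.

\begin{theorem}[see \cite{O1}]
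If $f:\Delta\to\C^m\setminus\{0\}$ is holomorphic and $\sum f_j^2=0$, then $\operatorname{Re}\int f\,dz$ is a conformal minimal immersion with Gauss map $g=[f]$ and metric $\frac12|f|^2|dz|^2$. Every conformal minimal immersion of $\Delta$ arises in this way, and $K\,dA_M=-2(g^\#)^2dA$.
\end{theorem}

\begin{theorem}[Brody \cite{B1}]
If $g:\Delta\to\P^{m-1}(\C)$ is holomorphic and $g^\#(0)\ge a>0$, there is a holomorphic $g_1:\Delta\to g(\Delta)$ with $g_1^\#(0)=a$ and $(1-|z|^2)g_1^\#(z)\le a$.
\end{theorem}

We write $P(\xi)=\mathbf P(\xi^d)$, where $\mathbf P$ is a standard Gaussian linear functional on $\operatorname{Sym}^d\C^m\subset(\C^m)^{\otimes d}$. Thus $\E\,P(\xi)\overline{P(\xi')}=\langle\xi,\xi'\rangle^d$, and the restriction of $P$ to a subspace has a law of the same kind. Let $\|P\|$ be the maximum of $|P|$ on the unit ball. By Cauchy's inequalities, the gradient of $P$ is at most $3d\|P\|$ on that ball, and the derivatives of order $j\le3$ are $O(d^j\|P\|)$ on the ball of radius $1+1/d$. A $1/(6d)$-net of the sphere then gives
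\begin{equation}\label{sup}
\operatorname{Prob}(\|P\|>t)\le(13d)^{2m}e^{-t^2/4}.
\end{equation}

The first lemma turns a bound for the Gauss map on discs into a curvature estimate.

\begin{lemma}
Let $M$ be a minimal surface with Gauss map $g$, and let $0<a\le1/2$. If $(g\circ\psi)^\#(0)\le a$ for every holomorphic $\psi:\Delta\to M$, then $|K(p)|^{1/2}d_M(p)\lesssim a$.
\end{lemma}

\begin{proof}
Let $R<d_M(p)$. Since $K\le0$, we may pull back by $\exp_p$ and assume that the geodesic discs $B_t$, $t\le R$, are embedded. In any conformal parametrization of $B_t$ by $\Delta$, the hypothesis gives
\begin{equation}\label{Kbound}
|K|\,dA_M\le2a^2(1-|z|^2)^{-2}dA.
\end{equation}
Hardy's inequality $\int u^2(1-|z|^2)^{-2}dA\le\int|\nabla u|^2dA$ shows that
\[ \int_{B_R}|K|u^2\,dA_M\le2a^2\int_{B_R}|\nabla u|^2\,dA_M \]
for Lipschitz $u$ vanishing on $\partial B_R$. As in \cite{P1}, take $u=R-\operatorname{dist}(p,\cdot)$. The length of $\partial B_t$ has derivative $2\pi+\int_{B_t}|K|$, so the left side equals $2|B_R|-2\pi R^2$. The right side equals $2a^2|B_R|$. Hence $|B_R|\le4\pi R^2/3$, and $\int_{B_{R/2}}|K|\lesssim a^2$.

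Parametrize $B_{R/2}$ by $\Delta$, with $p=0$ and metric $e^{\phi}|dz|$. Let $H\ge\phi$ be the harmonic function with the boundary values of $\phi$. By (\ref{Kbound}) and the bound just obtained,
\[ H(0)-\phi(0)=\frac1{2\pi}\int\log\frac1{|z|}\,|K|\,dA_M\lesssim a^2. \]
Choose a holomorphic $\Phi$ with $\Phi(0)=0$ and $|\Phi'|=e^H$. The largest disc about $0$ to which the local inverse of $\Phi$ extends has radius at most $e^{H(0)}$, by the Schwarz lemma. As in \cite{O1}, one of its radii lifts to a divergent path in $\Delta$. Therefore $R/2\le e^{H(0)}\lesssim e^{\phi(0)}$. Finally, $|K(p)|^{1/2}\le\sqrt2\,a\,e^{-\phi(0)}$ by (\ref{Kbound}).
\end{proof}

The next three lemmas serve part (ii).

\begin{lemma}
Let $g$ be a nowhere vanishing holomorphic row vector of length $l+1$, defined near the closure of a disc $U$. There is a holomorphic $(l+1)\times l$ matrix $\Theta$ on $U$ with
\[ g\Theta=0,\qquad\|\Theta\|\le1,\qquad\det\Theta^*\Theta\ge|g|^2\big/\max_{\partial U}|g|^2. \]
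\end{lemma}

\begin{proof}
Let $\Theta_0$ be a holomorphic frame of $\ker g$ near $\overline U$. Up to signs, its maximal minors are the entries of $ug$ for a zero-free function $u$. Thus $\det\Theta_0^*\Theta_0=|ug|^2$. The Wiener--Masani theorem \cite{WM1} factors a smooth positive definite matrix function on $\partial U$ as $G^*G$, with $G$ and $G^{-1}$ bounded and holomorphic in $U$. Apply it to $\Theta_0^*\Theta_0$ and put $\Theta=\Theta_0G^{-1}$. Then $\Theta$ is isometric on $\partial U$, so $|\det G/u|=|g|$ there. Both inequalities follow from the maximum principle.
\end{proof}

\begin{lemma}
Let $V$ be a finite dimensional Hilbert space. Let $X(Y)$ be an $l\times l$ matrix whose entries are independent standard Gaussian linear functionals of $Y\in V$. Suppose that $Y_0,\dots,Y_{2J-2}$ have norm at most $1$, and that $Y_{J-1}$ has distance at least $\iota>0$ from the span of $Y_0,\dots,Y_{J-2}$. Then, outside an event of probability $\exp(-cl^2\iota^4/J^5)$, the block matrix $(X(Y_{i+j}))_{0\le i,j<J}$ has at least $lJ/4$ singular values exceeding $c\sqrt l\,(\iota/J)^2$.
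\end{lemma}

\begin{proof}
Let $H$ be the block matrix divided by $\sqrt l$. Choose an orthonormal basis $e_1,e_2,\dots$ of $V$ with $e_1\perp Y_0,\dots,Y_{J-2}$ and $|\langle Y_{J-1},e_1\rangle|\ge\iota$. Since $\log|\det H|$ is plurisubharmonic in the matrices $X(e_k)$, its expectation does not increase if we set $X(e_k)=0$ for $k\ge2$. This makes $H$ block anti-triangular. Hence
\[ \E\log|\det H|\ge lJ\log\iota+J\,\E\log|\det(X(e_1)/\sqrt l)|\ge lJ(\log\iota-C). \]
The singular values $s_k$ of $H$ satisfy $\E\sum s_k^2\le lJ^2$, so $\E\sum\log^+s_k\le lJ\log(1+J)$. It follows that, for $t=c(\iota/J)^2$, the expected number of $s_k\ge t$ is at least $lJ/2$.

Let $\chi$ vanish below $t/2$, equal $1$ above $t$, and be linear in between. Then $\sum\chi(s_k)$ is a Lipschitz function of the underlying Gaussians, with constant $2J^{3/2}/t$. Gaussian concentration \cite{L1} shows that it exceeds $lJ/4$ with the stated probability.
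\end{proof}

Let $H^2(W)$ be the Hardy space of the disc $|\zeta|<1$ with values in a Hilbert space $W$. The singular values of a bilinear form are those of its matrix in an orthonormal basis. All Blaschke products below are finite and have their zeros in $|\zeta|\le1/4$.

\begin{lemma}
Let $W\subset W_1$ be Hilbert spaces with $\dim W_1=l+1$. Let $\Theta(\zeta):\C^l\to W_1$ be holomorphic for $|\zeta|<1$, with $\|\Theta\|\le1$ and $\det\Theta^*\Theta\ge e^{-h}$. Let $B$ be a compact symmetric bilinear form on $H^2(W)$, let $\beta$ be a Blaschke product of degree $k\ge1$, and let $R\ge1$. Assume that $B$ has more than $2k(1+h/R)$ singular values $\ge S$, and that
\[ \|B(\beta\,\cdot\,,\cdot)\|\le\epsilon:=Se^{-2R}/100. \]
Then there is a holomorphic $\C^l$-valued function $\xi$ on $|\zeta|\le2$, with $|\xi|\le1$, such that the $W$-component $v$ of $\Theta\xi$ satisfies $|B(v,v)|\ge C^{-k}e^{-2R}S$.
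\end{lemma}

\begin{proof}
Let $\Pi$ be the projection on $\mathcal K=H^2\ominus\beta H^2$. Then $\|B-B(\Pi\,\cdot\,,\Pi\,\cdot)\|\le2\epsilon$. If $\zeta_1,\dots,\zeta_k$ are the zeros of $\beta$, an orthonormal basis of $\mathcal K$ is
\[ \frac{(1-|\zeta_j|^2)^{1/2}}{1-\bar\zeta_j\zeta}\prod_{i<j}\frac{\zeta-\zeta_i}{1-\bar\zeta_i\zeta},\qquad1\le j\le k. \]
In this basis the contraction $\Pi\Theta:\mathcal K\otimes\C^l\to\mathcal K\otimes W_1$ is block triangular, with diagonal blocks $\Theta(\zeta_j)$. Its Gram determinant is therefore at least $e^{-hk}$, and at most $hk/R$ of its singular values are below $e^{-R}$. So $\mathcal K\otimes W$ has a subspace $\Sigma$, of codimension at most $k(1+h/R)$, whose unit vectors are of the form $\Pi\Theta\xi$ with $\xi\in\mathcal K\otimes\C^l$ and $\|\xi\|\le e^R$.

By interlacing, $B$ has norm at least $S-2\epsilon$ on $\Sigma\times\Sigma$. As $B$ is symmetric, this norm equals $|B(u,u)|$ for a unit vector $u=\Pi\Theta\xi\in\Sigma$. The $W$-component $v$ of $\Theta\xi$ has $\Pi v=u$ and $\|v\|\le e^R$, whence $|B(v,v)|\ge S/2$. Finally $|\xi|\le C^ke^R$ on $|\zeta|\le2$, and we divide $\xi$ by this number.
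\end{proof}

\section{Proof of the main theorem, part (i)}

Put $a=C_*(m\log d/d)^{1/2}$ and $\nu=da^2=C_*^2m\log d$, where $C_*$ is a large constant. We take the constant in the theorem so large that $a\le1/2$. By Lemma 2.1, it is enough to show that, with probability at least $1-e^{-m}$, every holomorphic disc $g$ omitting $Z$ has $g^\#(0)\le a$. By (\ref{sup}) we may assume $\|P\|\le d$, at a cost of $e^{-m}/2$.

Suppose that some disc omitting $Z$ has $g^\#(0)>a$, and let $g_1$ be given by Theorem 2.2. Then $g_1(z/2)=[f(z)]$ with $f=\xi+u$, where $\xi$ is a unit vector, $u\perp\xi$, and
\[ u(0)=0,\qquad|u'(0)|=a/2,\qquad|u|\le a\ \text{ on }\Delta. \]
On a disc $|z|\le r_1$ of absolute radius $r_1\le1/2$ we have $|u(z)-u(z')|\ge a|z-z'|/4$. There
\begin{equation}\label{sep}
|\langle\hat f(z),\hat f(z')\rangle|^d\le e^{-c\nu|z-z'|^2},\qquad|f(z)|^d\ge e^{c\nu|z|^2}.
\end{equation}

The function $h=\log|P(f)|$ is harmonic, with $h\le\log d+\nu/2$ and $h(0)\le\log d$. Choose $z_0$ with $|z_0|=r_1/2$ and $h(z_0)\le h(0)$. Harnack's inequality gives $h\le\log d+C\nu|z-z_0|$ near $z_0$. By (\ref{sep}),
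\[ |P(\hat f)|\le d\,e^{-c\nu}\le1/d \]
on a disc of absolute radius about $z_0$. This disc contains one of boundedly many fixed squares. In each square fix $k\asymp\nu$ points $z_j$ of a lattice of mesh $C\nu^{-1/2}$. By (\ref{sep}), the Gram matrix of the vectors $\hat f(z_j)^d$ is at least $3/4$ times the identity.

Truncate the Taylor series of $f$ at degree $C\log d$, and round its coefficients to $d^{-6}\mathbb Z[i]^m$. The result $f_0$ is within $d^{-5}$ of $f$ on $|z|\le1/2$, and it belongs to a fixed set of at most $\exp(Cm\log^2d)$ polynomial maps. Its Gram matrix is at least $1/2$, and $|P(\hat f_0(z_j))|\le2/d$ for all $j$. For a fixed $f_0$ with such a Gram matrix, this event has probability at most $(8/d^2)^k\le d^{-k}$. The total probability is at most
\[ \exp\bigl((C-cC_*^2)\,m\log^2d\bigr), \]
which is less than $e^{-m}/2$ for large $C_*$. This proves (i). \qed

\section{Proof of the main theorem, part (ii)}

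We look for a solution of $P(f)=1$ that stays close to a fixed map $F$ for which $|F|\,|dz|$ is complete. The error will be made small on larger and larger discs by a sequence of small steps. Each step lowers a family of energies. This bounds the number of steps near any point, and hence the total displacement.

Put
\[ n=\lfloor m/6\rfloor,\qquad L=\log n,\qquad\mu=\eta L/\log L,\qquad N=10^4. \]
It suffices to treat $n\le d\le\mu n$. Two small absolute constants $\alpha\le1/200$ and $\eta$ will be fixed, in this order, and $n$ is large in terms of both. No implied constant depends on them. The letter $\Lambda$ stands for a quantity $n^{C\eta}$, where $C$ may change from line to line. It absorbs every power of $L$.

Choose a subspace $\C^n\oplus\C^{2n}$ of $\C^m$, the sum being Hermitian orthogonal, on which $\sum\xi_j^2$ vanishes. We restrict $P$ to it. For $v=(v',v'')$ in this subspace put
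\[ |v|_*^2=|v'|^2+n^{200}|v''|^2. \]
The second summand serves only to keep the gradient of $P$ away from zero.

Lift a basis of the holomorphic cubic differentials on a closed surface of genus two to $\Delta$. This gives a map $F:\Delta\to\C^5\subset\C^n$, which we scale so that $|F|\ge2$. The maps $F_\tau=(F\circ\tau)\,\tau'^3$, $\tau\in\operatorname{Aut}\Delta$, form a compact family. Each $[F_\tau]$ is an immersion, and $|F_\tau(w)|\asymp(1-|w|^2)^{-3}$.

A holomorphic map $f$ on $\Delta$ is \emph{admissible} if $|f-F|_*\le n^{-1/10}|F|$. A \emph{local curve} is a holomorphic map $u$ on $|w|<1/2$ with $|u-F_\tau|_*\le n^{-1/20}$ for some $\tau$. If $f$ is admissible, then each $(f\circ\tau)\,\tau'^3$ is a local curve. By compactness there is an absolute $r_0\le1/16$ such that every local curve satisfies, for $|w|,|w'|\le2r_0$,
\begin{equation}\label{kernel}
|\langle\hat u(w),\hat u(w')\rangle|^2=e^{-a(w)|w-w'|^2+O(|w-w'|^3)}\le e^{-c|w-w'|^2},\qquad a(w)\asymp1.
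\end{equation}

Given a local curve $u$, take the Taylor polynomial of degree $\lfloor L^2\rfloor$ of its $\C^n$-component, and round the coefficients to $n^{-101}\mathbb Z[i]^n$. Call the result $u_0$. Then $|u-u_0|\le n^{-99}$ on $|w|\le1/4$, and $u_0$ also satisfies (\ref{kernel}). There are at most $\exp(nL^5)$ possible $u_0$.

Let $W\subset\C^n$ be the orthogonal complement of the coefficients of $u_0$, and let $V$ be the span of the tensors $u_0(w)^{d-2}$. Thus $\dim W\ge n-L^2-1$ and $\dim V\le dL^2$. For $Y\in V$ define a symmetric form on $W$ by
\[ X(Y)(\xi,\xi')=\sqrt{d(d-1)}\;\mathbf P(Y\xi\xi'), \]
where the product is symmetrized. In an orthonormal basis of $W$, the entries above the diagonal are independent standard Gaussian functionals of $Y$.

\begin{lemma}
With probability tending to $1$, statement {\rm(a)} holds and statements {\rm(b)--(d)} hold for every local curve $u$.

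{\rm(a)} $\|P\|\le n$, and the gradient of $P$ in the variables of $\C^{2n}$ has length at least $n^{-10}$ on the unit sphere of $\C^n$.

{\rm(b)} $\int_{|w|<r_0}|P(\hat u)|^2dA\le L^6$.

{\rm(c)} $\|X(Y)\|\le L^3\sqrt n\,|Y|$ for all $Y\in V$.

{\rm(d)} If $J\le L$, $\iota\ge n^{-1/10}$, and $Y_0,\dots,Y_{2J-2}\in V$ are as in Lemma 2.3, then $(X(Y_{i+j}))$ has at least $nJ/12$ singular values exceeding $c\sqrt n\,(\iota/J)^2$.
\end{lemma}

\begin{proof}
The first assertion of (a) follows from (\ref{sup}). It makes the gradient Lipschitz with constant $n^4$. At a given unit vector of $\C^n$, the partial gradient has length at most $2n^{-10}$ with probability at most $(2n^{-10})^{4n}$. An $n^{-14}$-net has at most $(3n^{14})^{2n}$ points, so (a) follows.

For (b)--(d), fix $u_0$. The integral in (b), taken for $u_0$, is a Gaussian quadratic form of trace at most $1$. Its operator norm is $O(1/d)$, by (\ref{kernel}) and Schur's test. So it exceeds $L^6/2$ with probability at most $e^{-cdL^6}$. By (a) we may pass from $u_0$ to $u$.

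A net of fixed mesh in the three variables $Y,\xi,\xi'$ shows that (c) fails with probability at most $e^{-cnL^6}$.

For (d), apply Lemma 2.3 to an off-diagonal block of $X$ of size $l\ge n/3$. For a given tuple the failure probability is at most $\exp(-n^{3/2})$. By (c), it suffices to treat dyadic values of $\iota$ and an $n^{-2}$-net of the tuples, which has at most $\exp(CnL^5)$ elements.

All these probabilities remain $o(1)$ after summation over $u_0$.
\end{proof}

From now on $P$ is a fixed polynomial with these properties.

\medskip
We next introduce the weights. They depend on a parameter $T\ge1$, which will tend to infinity. For $z,x\in\overline\Delta$ put
\[ D(z)=T(1-|z|^2)^{1/2},\qquad s(z,x)=T|1-z\bar x|^{1/2}, \]
\[ \gamma(z,x)=2T\operatorname{Re}(1-z\bar x)^{1/2}-D(z)-D(x). \]
The binomial series gives $\gamma=T\sum_{j\ge1}c_j|z^j-x^j|^2$ with $c_j>0$. Thus $\gamma^{1/2}$ is a metric.

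For $x\in\Delta$ we use the coordinate $w$ given by $z=\tau_x(w)=(x+w)/(1+\bar xw)$. The number $\zeta_0=1-z\bar x$ satisfies
\[ (2\operatorname{Re}\zeta_0^{1/2})^2=2|\zeta_0|+2\operatorname{Re}\zeta_0,\qquad2\operatorname{Re}\zeta_0\ge(1-|z|^2)+(1-|x|^2), \]
and $1-|w|^2=D(x)^2D(z)^2/s^4$. These relations give
\begin{equation}\label{gap}
\begin{gathered}
\sqrt2\,s\ge\max(D(x),D(z)),\qquad D(z)+\gamma\ge s/2,\\
s|w|^2/4\le\gamma\le2s.
\end{gathered}
\end{equation}
The same holds for $x\in\partial\Delta$, with $|w|=1$. On $|w|\le1/2$, the function $\gamma/D(x)$ has bounded derivatives and equals $a_1|w|^2+O(|w|^3)$, where $a_1=\frac12-\frac14|x|^2$.

Put $b=L/2$. For admissible $f$ define
\[ E=\frac{P(f)-1}{|f|^d},\qquad Q=|E|^2e^{2(D(z)-b)},\qquad d\sigma=\frac{D(z)^3\,dA(z)}{(1-|z|^2)^2}. \]
The \emph{cell} at $x$ is the disc $|w|<\min(r_0,D(x)^{-1/2})$. Let $\lambda(x)^2$ be the mean of $Q$ over this cell, and put $\lambda=\sup_x\lambda(x)$. By Lemma 4.1(b),
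\begin{equation}\label{front}
\lambda(x)^2\lesssim L^6(1+D(x))\exp\bigl(2D(x)+CD(x)^{1/2}-2b\bigr).
\end{equation}
Direct integration gives $\sigma\{s(\cdot,x)\le S\}\lesssim S^3$. Covering by cells with bounded overlap, we obtain
\begin{equation}\label{box}
\int_{s(\cdot,x)\le S}Q\,d\sigma\lesssim\lambda^2S^3,\qquad x\in\overline\Delta.
\end{equation}
The energies are indexed by the points $p\in\partial\Delta$:
\[ \mathcal E_p(f)=\int_\Delta\omega_p\,Q\,d\sigma,\qquad\omega_p(z)=\bigl(1+n^{-\alpha}\gamma(z,p)^{1/2}\bigr)^{-10}. \]

\medskip
Suppose now that $f$ is admissible and $\lambda>1$. By (\ref{front}), the supremum $\lambda$ is attained on some cell. Choose a point $x$ in that cell with $Q(x)\ge\lambda^2$. We abbreviate $D=D(x)$, $s=s(z,x)$ and $\gamma=\gamma(z,x)$. Again by (\ref{front}),
\[ D\ge(1-o(1))\,b\ge L/3. \]
Define the \emph{window} $\Omega$ and the larger disc $U$ by
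\[ \Omega=\{D(z)\ge D/N,\ s\le ND\},\qquad U=\{D(z)>D/N^3\}. \]
On $\Omega$ we have $1-|w|^2\ge N^{-6}$, and the cells have radius $\asymp D^{-1/2}$. Hence, for each fixed $c>0$,
\begin{equation}\label{avg}
\int_\Omega Q\,dA(w)\lesssim\lambda^2,\qquad\int_\Omega Qe^{-cD|w|^2}dA(w)\lesssim\lambda^2/D.
\end{equation}

Let $u=(f\circ\tau_x)\,\tau_x'^3$, and let $u_0,W,V,X$ be the objects attached to it. Since $|u|\lesssim(1-|w|)^{-3}$ on the whole disc, we have $|u-u_0|\le n^{-99}$ throughout $\Omega$. Put
\[ \varphi(z)=2T(1-z\bar x)^{1/2}-D,\qquad E_x=\frac{P(u)-\tau_x'^{\,3d}}{|u|^d},\qquad G=E_xe^{\varphi-b}. \]
Then $\operatorname{Re}\varphi=D(z)+\gamma$, $|E_x|=|E|$, and $|G|e^{-\gamma}=Q^{1/2}$. Write $d\sigma=D^3\rho\,dA(w)$. Fix a smooth cutoff $\chi$, equal to $1$ on $|w|\le r_0/2$ and supported in $|w|<r_0$, and set
\[ y=\bar Ge^{-2\gamma}\chi\rho\,|u|^{-2},\qquad B(v_1,v_2)=\sqrt{d(d-1)}\int y\,\mathbf P(\hat u_0^{d-2}v_1v_2)\,dA(w). \]
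We regard $B$ as a form on $H^2(W)$ in the variable $\zeta=2w$. It will be the leading term in the change of energy. The other terms will be measured against
\[ \Gamma=D^{-1/2}(n^\alpha+D^{1/2})^{-1}. \]

\begin{lemma}
There is a holomorphic map $v=(v',v''):U\to W\oplus\C^{2n}$ such that
\[ |v|_*\le1,\qquad\partial P(f)\cdot v=0,\qquad|B(v',v')|\ge n^{\alpha/2}\lambda\Gamma. \]
\end{lemma}

\begin{proof}
Give $W_1=W\oplus\C^{2n}$ the norm $|\cdot|_*$, and let $g$ be the restriction of $\partial P(f)$ to $W_1$. By Lemma 4.1(a),
\[ n^{-111}|f|^{d-1}\le|g|\le n^3|f|^{d-1}. \]
The values of $|f|$ on $\partial U$ and on $|w|\le1/2$ are comparable. So Lemma 2.2 gives a matrix $\Theta$ on $U$ with $\det\Theta^*\Theta\ge e^{-h}$ for $|\zeta|\le1$, where $h\lesssim d\le\mu n$. We shall take $v=\Theta\xi$, with $\xi$ given by Lemma 2.4. Note that $\xi$ is defined for $|w|\le1$, hence on all of $U$.

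Norms $\|\cdot\|_1$ and $\|\cdot\|_2$ refer to $dA(w)$. By (\ref{avg}) and the choice of $x$,
\begin{equation}\label{ynorm}
\begin{gathered}
\|y\|_2\asymp\lambda D^{-1/2},\qquad\|y\|_1\lesssim\lambda D^{-1},\\
\|\zeta y\|_2\lesssim\lambda D^{-1},\qquad\|\zeta y\|_1\lesssim\lambda D^{-3/2}.
\end{gathered}
\end{equation}
For a scalar function $\psi$ put $Y(\psi)=\int y\psi\,\hat u_0^{d-2}dA\in V$. By (\ref{kernel}) and Schur's test,
\[ |Y(\psi)|\lesssim\min\bigl(\|y\psi\|_1,\ d^{-1/2}\|y\psi\|_2\bigr). \]
For a Blaschke product $\beta$, the matrix of $B(\beta\,\cdot\,,\cdot)$ has the blocks $X(Y(\beta\zeta^{i+j}))$. Since $|\zeta|\le1/4$ on the support of $y$, Lemma 4.1(c) gives
\begin{equation}\label{upper}
\|B(\beta\,\cdot\,,\cdot)\|\lesssim L^3\sqrt n\,\min\bigl(\|y\beta\|_1,\ d^{-1/2}\|y\beta\|_2\bigr).
\end{equation}

For lower bounds on $|Y(\psi)|$ we may replace $u_0$ by $u$. This changes $Y(\psi)$ by at most $n^{-90}\|y\psi\|_1$, which is negligible in what follows. Put
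\[ \kappa(w,w')=\langle\hat u(w),\hat u(w')\rangle^{d-2},\qquad G_0=G|u|^2,\qquad\theta=\chi\rho\,|u|^{-4}. \]
Then
\begin{equation}\label{mean}
\kappa(w,w')\,\bar y(w')=\frac{G_0(w')}{\kappa(w',w)}\cdot|\kappa(w,w')|^2e^{-2\gamma(w')}\theta(w').
\end{equation}
The first factor on the right is holomorphic in $w'$, so its mean over circles about $w$ is $G_0(w)$. The function $\theta$ has bounded gradient, and $\theta(0)\asymp1$.

\medskip
\emph{Case 1: $D\le n^{2/3}$.} We claim that
\begin{equation}\label{lower}
d\,|Y(\psi)|^2\ge c\|y\psi\|_2^2-n^{-1/8}\|y\|_2^2
\end{equation}
whenever $\psi$ is holomorphic and $|\psi|\le1$ on $|\zeta|<1$. We have
\[ |Y(\psi)|^2=\iint y\psi(w)\,\kappa(w,w')\,\overline{y\psi}(w')\,dA(w')\,dA(w). \]
The regions $|w-w'|>Ld^{-1/2}$ and $|w|>LD^{-1/2}$ contribute $O(e^{-cL^2}\|y\|_2^2)$. Elsewhere, up to factors $1+O(n^{-1/7})$, we may replace $|\kappa|^2$ by $e^{-(d-2)a(w)|w-w'|^2}$ and $e^{-2\gamma(w')}$ by $e^{-2\gamma(w)}$. The function $\theta\bar\psi$ changes by $O(n^{-1/7})$ between $w$ and $w'$. By (\ref{mean}), the integral in $w'$ is therefore
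\[ \frac{\pi}{(d-2)a(w)}\,\overline{y\psi}(w) \]
plus an error. By Schur's test and (\ref{avg}), the error has $L^2$ norm $O(n^{-1/7}d^{-1}\|y\|_2)$. This proves (\ref{lower}).

Let $R=C_2\mu$, with $C_2$ to be chosen. Let $\iota_k$ be the minimum of $\|y\beta\|_2/\|y\|_2$ over Blaschke products of degree $k$. Then $\iota_0=1$ and $0<\iota_{k+1}\le\iota_k/4$. The indices $k$ with
\[ e^{-(i+1)R}<\iota_k\le e^{-iR} \]
form an interval of $m_i\le R$ integers, and $m_0\ge1$. Choose $i$ so that $2^{-i}m_i$ is maximal, and put $J=m_i$. Then $i\le\log_2R$, and so
\[ e^{(i+1)R}\le\Lambda. \]
This is the step that costs the factor $\log\log m$.

Let $\beta_1$ be a minimizer for the first index of the $i$-th interval, and let $q$ be any monic polynomial of degree $J-1$ in $\zeta$. If $\zeta_1\in\C$, and $\zeta_2$ is the point of the disc $|\zeta|\le1/4$ nearest to it, then on that disc
\[ |\zeta-\zeta_1|\ge c\,(1+|\zeta_1|)\Bigl|\frac{\zeta-\zeta_2}{1-\bar\zeta_2\zeta}\Bigr|. \]
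Applying this to the roots of $q$ gives
\[ \|y\beta_1q\|_2\ge C^{-J}e^{-(i+1)R}\|y\|_2\max_{|\zeta|\le1}|q|, \]
and the maximum is at least $1$. Put $S_0=e^{-iR}d^{-1/2}\|y\|_2$. For small $\eta$, inequality (\ref{lower}) now gives $|Y(\beta_1q)|\ge e^{-CR}S_0$. On the other hand, $|Y(\beta_1\zeta^j)|\le CS_0$ for all $j$.

Thus Lemma 4.1(d) applies to $Y_j=Y(\beta_1\zeta^j)/(CS_0)$, with $\iota=e^{-CR}$. Multiplication by $\beta_1$ is an isometry, so $B$ has at least $nJ/12$ singular values exceeding
\[ S=e^{-C_1R}\sqrt n\,S_0. \]
Here $C_1$ is an integer that does not depend on $C_2$.

Put $l=C_1+4$ and $k=m_0+\dots+m_{i+l-1}$. The choice of $i$ gives $k\le2^lJ$, and by definition $\iota_k\le e^{-(i+l)R}$. For a minimizer $\beta$ of degree $k$, inequality (\ref{upper}) yields $\|B(\beta\,\cdot\,,\cdot)\|\le Se^{-2R}/100$. Moreover, for a large absolute constant $C_2$,
\[ 2k(1+h/R)\le2^{l+1}J(1+Cn/C_2)<nJ/12. \]
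Lemma 2.4 gives
\[ |B(v',v')|\ge\Lambda^{-1}\|y\|_2\ge\Lambda^{-1}n^\alpha\lambda\Gamma, \]
which suffices when $\eta$ is small.

\medskip
\emph{Case 2: $D>n^{2/3}$.} Integrate (\ref{mean}) with $w=0$. Put $\ell=(d-2)a(0)+2a_1D\asymp d+D$. For $|w'|\le\ell^{-1/3}$, the second factor in (\ref{mean}) is
\[ \theta(0)e^{-\ell|w'|^2}\bigl(1+O(\ell|w'|^3+|w'|)\bigr). \]
The main term of the integral has modulus $\asymp|G(0)|/\ell\ge\lambda/\ell$. The error, including the region $|w'|>\ell^{-1/3}$, is
\[ \lesssim\int_{|w'|<r_0}Q^{1/2}e^{-c\ell|w'|^2}(\ell|w'|^3+|w'|)\,dA\lesssim\lambda D^{-1/2}/\ell, \]
by (\ref{avg}) and the Cauchy--Schwarz inequality. The integral is the conjugate of $\langle Y(1),\hat u(0)^{d-2}\rangle$, so $|Y(1)|\gtrsim\lambda/\ell$.

By Lemma 4.1(d) with $J=1$, the form $B$ has $n/12$ singular values exceeding $S=c\sqrt n\,\lambda/\ell$. By (\ref{ynorm}) and (\ref{upper}),
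\[ \|B(\zeta\,\cdot\,,\cdot)\|\lesssim L^3\sqrt n\,\lambda D^{-1}\ell^{-1/2}\le n^{-1/7}S. \]
Lemma 2.4 applies with $\beta=\zeta$ and $R=C\mu$. It gives
\[ |B(v',v')|\ge\Lambda^{-1}\sqrt n\,\lambda/\ell\ge\Lambda^{-1}n^{1/7}\lambda/D. \]
Since $\Gamma\le1/D$, the lemma follows.
\end{proof}

We use this vector field to lower all the energies at once.

\begin{lemma}
There is an absolute constant $C_0$ with the following property. Suppose that $|f-F|_*\le n^{-1/9}|F|$, that $\lambda>1$, and that $\mathcal E_p(f)\le n$ for all $p$. Let $x$ be as above. Then there is an admissible $f^+$ such that
\begin{gather}
|f^+(z)-f(z)|_*\lesssim n^{-1/4}e^{-s(z,x)/5}D(z)^6|F(z)|,\label{size}\\
\mathcal E_p(f^+)\le\mathcal E_p(f)-n^{-\alpha-1/100}D(x)^{-C_0}\omega_p(x)\qquad(p\in\partial\Delta).\label{gain}
\end{gather}
\end{lemma}

\begin{proof}
For the point $p$ nearest to $x$, the maximal cell contributes at least $c\lambda^2D^{-3}$ to $\mathcal E_p$. Hence $\lambda\le nD^2$.

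\medskip
\emph{Definition of $f^+$.} Write $U=\{|z|<r\}$, so that $1-r^2=N^{-6}(1-|x|^2)$. Put $k=\lceil N^3D/(1-|x|^2)\rceil$. Let $\tilde v$ be the de la Vall\'ee Poussin mean of order $k$ of the Taylor series of $v$ in $z$. It is a polynomial of degree less than $2k$ with values in $W\oplus\C^{2n}$. It satisfies $|\tilde v|_*\le3$ on $U$, and $\tilde v-v=O(z^k)$. Therefore $|\tilde v|_*\le3r^{-2k}$ on $\Delta$ and $|\tilde v-v|_*\le4|z/r|^k$ on $U$. This gives
\begin{equation}\label{trunc}
\begin{aligned}
|\tilde v|_*&\le3e^{4D/N^3}&&\text{on }\Delta,\\
|\tilde v-v|_*&\le4e^{-N\max(D,D(z))/4}&&\text{if }D(z)\ge D/N.
\end{aligned}
\end{equation}
Set
\[ \delta=n^{-1/100}D^{-C_0},\qquad t(z)=\delta^{1/2}e^{i\vartheta}e^{(b-\varphi(z))/2},\qquad f^+=f+\frac{t\,\tilde v}{\sqrt d\,\tau_x'(w)^3}. \]
The real number $\vartheta$ is chosen so that $e^{2i\vartheta}B(v',v')$ is negative. It does not depend on $p$.

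By (\ref{gap}) and (\ref{trunc}), $|t\tilde v|_*\le3n^{1/4}e^{-s/5}$. Also $|\tau_x'|^{-3}\asymp(1-|w|^2)^3|F|$ and $1-|w|^2\lesssim D(z)^2$. This proves (\ref{size}) and shows that $f^+$ is admissible. Let $E^+$ and $Q^+$ be the functions attached to $f^+$.

\medskip
\emph{The change inside the window.} For $|t|\le2$ consider
\[ Z(w,t)=\frac{P(u+t\tilde v/\sqrt d)-\tau_x'^{\,3d}}{|u|^d}=E_x+tZ_1+t^2Z_2+\cdots. \]
Here
\[ |Z_1|\le n^3|\tilde v-v|,\qquad Z_2=\frac{d-1}{2|u|^2}\,\mathbf P(\hat u^{d-2}\tilde v^2), \]
the first relation because $\partial P(f)\cdot v=0$. As $\tilde v\perp u_0$, we have on $\Omega$
\begin{equation}\label{orth}
|u+t\tilde v/\sqrt d|^2=|u|^2+|t\tilde v|^2/d+O(n^{-98}|t|).
\end{equation}
For fixed $t$, the map $u+t\tilde v/\sqrt d$ becomes a local curve after recentering at any point of $\Omega$. Let $Z_*(w)$ be the quadratic mean of $|Z(w,t)|$ over $|t|=2$. By Lemma 4.1(b) and (\ref{orth}), the functions $Z_*$, $Z_2$ and $E^+$ have $L^2(\Omega)$ norm at most $\Lambda$.

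Now substitute $t=t(z)$. We claim that on $\Omega$
\begin{equation}\label{taylor}
\begin{split}
|E^+|\le|E_x+t^2Z_2|&+C|t|^2\min(|t|,1)\,(Z_*+|E^+|)\\
&+2|tZ_1|+n^{-90}|t|\,|E|.
\end{split}
\end{equation}
Where $|t|\le1$, this follows from Cauchy's inequalities and (\ref{orth}). Where $|t|>1$, it is trivial.

Multiply (\ref{taylor}) by $e^{D(z)-b}$, and note that $|t|^2e^{D(z)-b}=\delta e^{-\gamma}$. There is an absolute $C_0\ge2$ with $D(z)+C_0\gamma\ge(1-1/400)D$. Indeed, $D(z)/D$ is close to $1$ for small $|w|$, and $\gamma\gtrsim D$ otherwise. Thus $|t|^2\le\delta n^{1/400}e^{C_0\gamma}$, and
\[ \min(|t|,1)\,e^{-\gamma}\le|t|^{2/C_0}e^{-\gamma}\le n^{-c}D^{-1}. \]
The last two terms of (\ref{taylor}) are controlled by (\ref{avg}), (\ref{trunc}), and the bounds $\lambda\le nD^2$ and $|t|\le ne^{-cD}$. Since $\Gamma\ge n^{-\alpha}/(2D)$, we conclude that for small $\alpha$ and $\eta$,
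\[ (Q^+)^{1/2}\le|E_x+t^2Z_2|\,e^{D(z)-b}+\mathcal R,\qquad\|\mathcal R\|_{L^2(\Omega)}\le\delta\Gamma. \]

On $\Omega$ we have $\gamma(z,p)\asymp\gamma(x,p)\gtrsim D$. The triangle inequality for $\gamma^{1/2}$ gives
\begin{equation}\label{omega}
\Bigl|\frac{\omega_p(z)}{\omega_p(x)}-1\Bigr|\lesssim\frac{\gamma^{1/2}}{n^\alpha+D^{1/2}}\lesssim1.
\end{equation}
We square the bound for $(Q^+)^{1/2}$ and integrate. Using
\[ \bar E_xt^2e^{2(D(z)-b)}=\delta e^{2i\vartheta}\bar Ge^{-2\gamma}\qquad\text{and}\qquad\delta\Lambda\le\Gamma, \]
we find
\begin{multline*}
\int_\Omega\omega_p(Q^+-Q)\,d\sigma\\
\le\delta D^3\Bigl(2\operatorname{Re}e^{2i\vartheta}\int_\Omega\omega_p\,\bar Ge^{-2\gamma}Z_2\,\rho\,dA(w)+C\omega_p(x)\lambda\Gamma\Bigr).
\end{multline*}

We make three changes in the last integral, each of which costs at most $\Lambda\omega_p(x)\lambda\Gamma$. First we replace $\omega_p$ by $\omega_p(x)$, using (\ref{avg}), (\ref{omega}) and the Cauchy--Schwarz inequality. Next we insert the cutoff $\chi$. This is allowed because $\gamma\ge cD$ where $\chi\ne1$, and $e^{-cD}\lesssim\Gamma$ for small $\alpha$. Finally we replace $\hat u$ by $\hat u_0$ and $\tilde v$ by $v'$ in $Z_2$, at a cost of at most $n^{-90}\omega_p(x)\|y\|_1$.

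The integral has now become $\frac12(1-1/d)^{1/2}\omega_p(x)B(v',v')$. By Lemma 4.2, for small $\eta$,
\begin{equation}\label{inside}
\begin{split}
\int_\Omega\omega_p(Q^+-Q)\,d\sigma&\le-\delta\,\omega_p(x)D^3\lambda\Gamma\bigl(\tfrac12n^{\alpha/2}-\Lambda\bigr)\\
&\le-2\delta n^{-\alpha}\omega_p(x).
\end{split}
\end{equation}

\medskip
\emph{The change outside the window.} There we have
\begin{equation}\label{far}
(Q^+)^{1/2}-Q^{1/2}\le n^6e^{-s/32}(1+Q^{1/2}).
\end{equation}
Suppose first that $D(z)\ge D/N$. Then $s>ND$, so $|w|\ge1/2$ and $\gamma\ge s/16$. In particular,
\[ |f^+-f|/|f|\lesssim|t|\le n^{1/4}e^{-s/32}\le n^{-10}. \]
Expand $P(f^+)$ about $f$. The linear term is controlled by (\ref{trunc}), and the remainder by the identity $|t|^2e^{D(z)-b}=\delta e^{-\gamma}$. This gives (\ref{far}). Suppose next that $D(z)<D/N$. Then $D(z)\le\sqrt2\,s/N$, and (\ref{far}) follows from the Lipschitz bound $|E^+-E|\le n^3|t\tilde v|$.

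Everywhere $\omega_p(z)\lesssim s^5\omega_p(x)$ and $s\ge D/2$. By (\ref{box}), (\ref{far}) and $\lambda\le nD^2$, the points outside $\Omega$ with $s\ge1000L$ raise the energy by at most $\delta n^{-1}\omega_p(x)$.

If there are other points outside $\Omega$, then $D\lesssim L$. At these points $s<1000L\le ND$, so
\[ D(z)<D/N\le\sqrt2\,s/N\le b/2, \]
and $Q^+\le n^{-1/2}|E^+|^2$. By Lemma 4.1(b), they contribute at most $\Lambda n^{-1/2}\omega_p(x)\le\delta n^{-1/3}\omega_p(x)$. Together with (\ref{inside}), this proves (\ref{gain}).
\end{proof}

We can now finish the construction.

\begin{proof}[Proof of Theorem 1.1\,{\rm(ii)}]
Start with $f=F$ and $T=1$, where $\lambda\le1$ by (\ref{front}). Whenever $\lambda\le1$, increase $T$ by $1$. Whenever $\lambda>1$, replace $f$ by $f^+$; we call this a \emph{step at $x$}. We check by induction that the hypotheses of Lemma 4.3 always hold.

When $\lambda\le1$, inequality (\ref{box}) gives
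\[ \int\omega_p\,(1+D(z))\,Q\,d\sigma\lesssim n^{8\alpha}. \]
Passing from $T$ to $T+1$ decreases $\omega_p$, and multiplies $Q\,d\sigma$ by at most $1+C(1+D(z))/T$. So it raises each energy by $O(n^{8\alpha}/T)$. Steps lower the energies. Hence $\mathcal E_p\lesssim n^{8\alpha}$ at all times.

The total increase of $\mathcal E_p$ while $2^j\le T<2^{j+1}$ is $O(n^{8\alpha})$. By (\ref{gain}), the steps made in this period satisfy
\begin{equation}\label{count}
\sum D(x)^{-C_0}\omega_p(x)\lesssim n^{9\alpha+1/100}\qquad(p\in\partial\Delta).
\end{equation}
Fix $z\in\Delta$, and let $p$ be a nearest boundary point. Then $s(x,p)\le\sqrt2\,s(x,z)$, so by (\ref{gap}),
\[ e^{-s(z,x)/5}\lesssim e^{-D(z)/10}D(x)^{-C_0}\omega_p(x). \]
In the $j$-th period, $D(z)\asymp D_j:=2^j(1-|z|^2)^{1/2}$. By (\ref{size}) and (\ref{count}), all the steps made so far move $f(z)$ by at most
\[ Cn^{-1/4+9\alpha+1/100}\,|F(z)|\sum_jD_j^6e^{-cD_j}\le n^{-1/9}|F(z)| \]
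in the norm $|\cdot|_*$. This completes the induction.

For fixed $T$, each step lowers $\mathcal E_p$ by an amount bounded away from zero. So $T$ tends to infinity. For each integer $T$ we thus obtain an admissible map $f_T$ with $\lambda\le1$. A subsequence converges locally uniformly to an admissible map $f$.

Fix $z\in\Delta$. As $T\to\infty$, the cell at $z$ shrinks to $z$. The mean of $|E|^2$ over it is eventually at most $e^{2b-D(z)}$, which tends to $0$. Therefore
\[ P(f)\equiv1. \]

The values of $f$ lie in a subspace on which $\sum\xi_j^2=0$, and $|f|\ge|F|/2\gtrsim(1-|z|)^{-3}$. By Theorem 2.1, $\operatorname{Re}\int f\,dz$ is a complete conformal minimal immersion of $\Delta$ in $\R^m$. Its Gauss map $[f]$ omits $Z$, and it is nonconstant by (\ref{kernel}). The main theorem follows.
\end{proof}

\end{document}
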